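\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}

\begin{document}
\title{Orthonormal Schwartz wavelets on stratified Lie groups and universal bases for homogeneous Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every stratified, and more generally every graded, Lie group of homogeneous dimension $Q$ has an orthonormal wavelet basis generated by $2^Q-1$ real Schwartz functions with all moments vanishing. The dilations are dyadic, and the translations come from one regular sampling set. The group need not contain a lattice. Any lattice that is invariant under dyadic dilation may serve as the sampling set, and for such a lattice the number of generators is the smallest possible.

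We then prove that this one basis identifies all homogeneous Besov and Triebel--Lizorkin spaces with their coefficient spaces, for $0<p,q\le\infty$ and $s\in\RR$. It is an unconditional basis of these spaces whenever $p,q<\infty$.
\end{abstract}

\section{Introduction}

On $\RR^n$, a single orthonormal system describes the whole scale of homogeneous Besov spaces. Meyer's basis \cite{Me} is generated by $2^n-1$ Schwartz functions with all moments vanishing, and passing to wavelet coefficients maps each $\dot B^s_{p,q}$ isomorphically onto a sequence space. There are no relations among the coefficients, and there is no dual system to compute. Our aim is to obtain the same picture on an arbitrary stratified Lie group.

F\"uhr and Mayeli \cite{FM} developed the homogeneous Besov spaces of such groups. They proved that a band-limited wavelet, sampled densely enough, yields a Banach frame and an atomic decomposition for $1\le p,q<\infty$ \cite[Theorem 6.7]{FM}. Their dual frame comes from a Neumann series and might depend on the space, and they left the range $0<p,q\le\infty$ for later work. Frame decompositions in the full range have since been obtained for spaces attached to self-adjoint operators \cite{GKKP}, and by Hu, Rottensteiner, Ruzhansky and van Velthoven \cite{HRRV} on all homogeneous groups, with molecular dual systems. Calzi \cite{Ca} recently discretized the corresponding spaces on filtered groups of polynomial growth. These results provide frames and atoms, rather than bases.

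The closest earlier work on bases is that of Lemari\'e \cite{Le}, who constructed orthonormal spline wavelets on stratified groups. They have a prescribed finite order of regularity, and they arise from finitely many generators under a lattice hypothesis. The orthonormal bases of Auscher and Hyt\"onen \cite{AH} exist on all spaces of homogeneous type. They are H\"older continuous, are not given by finitely many generators, and characterize Besov spaces for small $|s|$; see \cite{HWYY}. A basis of finite regularity cannot serve for all $s$. Bownik \cite{Bo} constructed Meyer wavelets on $\RR^n$ for all rational expansive dilations, by Fourier methods. We know of no earlier orthonormal wavelet basis with finitely many Schwartz generators on a noncommutative stratified group, not even on the Heisenberg group.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:walls} introduces a class of sampling sets that replaces lattices, and Section \ref{sec:local} supplies the operator estimates needed for the construction. Section \ref{sec:onb} contains the main result (Theorem \ref{thm:onb}): on every graded group $G$ there are a regular sampling set $\Gamma$ and $2^Q-1$ real Schwartz functions $\psi^\beta$ with all moments vanishing such that, with
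\[
 \psi^\beta_{j,\gamma}(x)=2^{jQ}\psi^\beta(\gamma^{-1}\cdot\delta_{2^j}x)\qquad(j\in\ZZ,\ \gamma\in\Gamma),
\]
the functions $2^{-jQ/2}\psi^\beta_{j,\gamma}$ form an orthonormal basis of $L^2(G)$. Every lattice with $\delta_2\Gamma\subset\Gamma$ is an admissible choice of $\Gamma$, and then fewer generators do not suffice (Proposition \ref{prop:sharp}).

In Section \ref{sec:besov} we deduce that every tempered distribution modulo polynomials has the expansion
\[
 u=\sum_{j,\gamma,\beta}2^{-jQ}\langle u,\psi^\beta_{j,\gamma}\rangle\,\psi^\beta_{j,\gamma},
\]
and that the coefficient map is an isomorphism of $\dot B^s_{p,q}$ \emph{onto} $\dot b^s_{p,q}$, for all $0<p,q\le\infty$ and $s\in\RR$ at once (Theorem \ref{thm:besov}). The same holds for Triebel--Lizorkin spaces. Thus the frame of \cite{FM} is replaced by a basis that is its own dual.

\section{Preliminaries and Notation}\label{sec:prelim}

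Our general references are \cite{FS,FR}. A connected, simply connected Lie group $G$ is \emph{graded} if its Lie algebra is a direct sum $\mathfrak g=\bigoplus_{k\ge1}\mathfrak g_k$ with $[\mathfrak g_k,\mathfrak g_l]\subset\mathfrak g_{k+l}$. It is stratified if $\mathfrak g_1$ generates $\mathfrak g$. Our induction needs the larger class even when $G$ is stratified. The dilation $\delta_r$ acts on $\mathfrak g_k$ as $r^k$. We fix an \emph{adapted basis} $Y_1,\dots,Y_d$ of $\mathfrak g$, meaning that $Y_i\in\mathfrak g_{w_i}$ with $w_1\le\dots\le w_d$, and regard the $Y_i$ as left-invariant vector fields. The homogeneous dimension is $Q=\sum_i w_i$.

We choose a symmetric homogeneous norm with $|xy|\le|x|+|y|$ \cite{HS}, and put
\[
 \omega_\epsilon(x)=1+\epsilon|x|,\qquad \omega=\omega_1 .
\]
We write $\lambda(g)u(x)=u(g^{-1}x)$, $Du(x)=2^{Q/2}u(\delta_2x)$ and $f_j(x)=2^{jQ}f(\delta_{2^j}x)$. Unlabelled norms are $L^2$-norms or the associated operator norms. An operator is \emph{real} if it preserves real functions. As in \cite{FM}, a set $\Gamma\subset G$ is a \emph{regular sampling set} if the translates $\gamma W$, $\gamma\in\Gamma$, of some relatively compact Borel neighborhood $W$ of $e$ partition $G$.

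Let $\cZ(G)$ be the space of Schwartz functions with all moments vanishing. Its dual $\cZ'(G)$ is the space of tempered distributions modulo polynomials. For $f,g\in\cZ(G)$ and all $m$,
\begin{equation}\label{eq:decay}
 |f*g_j(x)|\le C_m2^{-m|j|}\omega(x)^{-m}\qquad(j\in\ZZ,\ x\in G).
\end{equation}
This is the standard consequence of Taylor's formula in \cite[Lemma 3.2]{FM}; the proof applies equally to graded groups.

Let $\nu$ be a common multiple of the $w_i$. Then
\[
 L=\sum_{i=1}^d(-Y_i^2)^{\nu/w_i}
\]
is a positive Rockland operator of degree $2\nu$ \cite[Chapter 4]{FR}. By Hulanicki's theorem \cite{Hu}, if $F\in C_c^\infty([0,\infty))$, then $F(L)$ is right convolution with a Schwartz function. If $F$ vanishes near $0$, this kernel lies in $L^m\cS(G)$ for every $m$, and hence in $\cZ(G)$.

Let $PW_a$ be the spectral subspace of $L$ for $[0,a^{2\nu}]$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $K_a=\chi(a^{-2\nu}L)$, with real symmetric kernel $\kappa_a=a^Q\kappa_1\circ\delta_a$. Then
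\[
 K_a=1\text{ on }PW_a,\qquad \operatorname{ran}K_a\subset PW_{2a},\qquad DK_aD^{-1}=K_{2a}.
\]
Since $\kappa_b-\kappa_a\in\cZ(G)$, letting $b\to\infty$ gives
\begin{equation}\label{eq:poly}
 p*\kappa_a=p\qquad\text{for every polynomial }p .
\end{equation}

For $d\ge1$ we put
\[
 X=Y_1,\qquad M=2^{w_1},\qquad N=\exp\operatorname{span}(Y_2,\dots,Y_d).
\]
The normal subgroup $N$ is graded, with adapted basis $Y_2,\dots,Y_d$. Objects attached to it carry the index $N$. The formula $t(n\exp sX)=s$, for $n\in N$, defines a homomorphism $t:G\to\RR$ with $t\circ\delta_2=Mt$. Haar measure on $G$ is $dn\,dt$.

\section{Self-Similar Sampling Sets}\label{sec:walls}

Our sampling sets are built like brick walls: they consist of equally spaced layers, which may be shifted against each other arbitrarily. Related self-similar tiles appear in \cite{St} for rational groups and in \cite{CT} for general stratified groups.

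\begin{definition}
Walls and digit sets are defined by recursion on $d$. For $d=0$, the only wall and the only digit set is $\{e\}$. For $d\ge1$, a {\bf wall} is a set
\[
 \Lambda=\bigcup_{k\in\ZZ}g_k\Lambda_k,\qquad t(g_k)=t(g_0)+k,
\]
where the $\Lambda_k$ are walls in $N$. A {\bf digit set} is a set
\[
 \cD=\bigcup_{r=0}^{M-1}\cD_rh_r,\qquad h_0=e,\quad t(h_r)=r/M,
\]
where the $\cD_r$ are digit sets in $N$. Given $\cD$, we write $\Lambda^+=\delta_2(\Lambda\cD)$.
\end{definition}

A digit set contains $e$ and has $2^Q$ elements. Left translates of walls are walls. By induction, both classes are preserved by every automorphism that sends each $Y_i$ into $Y_i+\operatorname{span}(Y_{i+1},\dots,Y_d)$. In particular, the walls and digit sets of $N$ are preserved under conjugation by elements of $G$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item[(a)] Every wall is a regular sampling set, with tile
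\[
 W=\{\exp(s_dY_d)\cdots\exp(s_1Y_1):-\tfrac12\le s_i<\tfrac12\}.
\]
\item[(b)] For every wall $\Lambda$ and digit set $\cD$, the product map is injective on $\Lambda\times\cD$, and $\Lambda^+$ is a wall.
\item[(c)] For every digit set there is a wall $\Gamma$ with $\Gamma^+=\Gamma$.
\item[(d)] Let $\Gamma$ be a lattice with $\delta_2\Gamma\subset\Gamma$. For a suitable adapted basis and digit set, $\Gamma$ is a wall with $\Gamma^+=\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. Part (a) follows from $g_k\Lambda_kW_N=g_kN$ and $W=W_N\exp([-\frac12,\frac12)X)$.

For (b), the part of $\Lambda^+$ on which $t=Mt(g_0)+Mk+r$ is
\[
 \delta_2(g_k)\,\delta_2(\Lambda_k\cD_r)\,\delta_2(h_r).
\]
This is the left translate by $\delta_2(g_kh_r)$ of a conjugate of a wall in $N$. Injectivity is inherited from $N$.

For (c), we need sets $\Gamma_k\subset t^{-1}(k)$, each a translate of a wall in $N$, such that
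\begin{equation}\label{eq:layers}
 \Gamma_{Mk+r}=\delta_2(\Gamma_k\cD_rh_r)\qquad(k\in\ZZ,\ 0\le r<M).
\end{equation}
The induction hypothesis gives $\Gamma_0$ with $\Gamma_0=\delta_2(\Gamma_0\cD_0)$. Next let $h=h_{M-1}$. The map $x\mapsto\delta_{1/2}(x)h^{-1}$ is a contraction for the metric $|xy^{-1}|$. Its fixed point $g$ satisfies $\delta_2(gh)=g$, so $t(g)=-1$. Choose a wall $\Lambda'$ in $N$ with $\Lambda'=\delta_2(\Lambda'g\cD_{M-1}g^{-1})$, and put $\Gamma_{-1}=\Lambda'g$. Then \eqref{eq:layers} holds when $Mk+r\in\{0,-1\}$. The map $l\mapsto\lfloor l/M\rfloor$ moves every other integer closer to $\{0,-1\}$, so \eqref{eq:layers} defines the remaining layers recursively.

For (d), we use the rational structure theory of \cite[Section 5.1]{CG}. The rational span of $\log\Gamma$ is a rational form of $\mathfrak g$. It is invariant under $\delta_2$, whose eigenvalues are integers, so it contains an adapted basis. For such a basis $\Gamma\cap N$ is a lattice in $N$, and $t(\Gamma)=\ZZ$ after rescaling $Y_1$. Rescaling the other $Y_i$ in the same way, we see inductively that $\Gamma$ is a wall and that $\delta_{1/2}\Gamma$ contains a digit set. Then $\Gamma^+\subset\Gamma$, and equality follows from (a) and (b).
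\end{proof}

\section{Local Operators and One-Dimensional Filters}\label{sec:local}

Although $G$ may have no lattice, it always has the closed cocompact subgroups
\[
 H_j=t^{-1}(M^{-j}\ZZ),\qquad j\ge0 .
\]
We give each coset of $N$ in $H_j$ the Haar measure of $N$, and put $\cH_j=L^2(H_j)$. The letter $D$ also denotes the unitary map $\cH_j\to\cH_{j+1}$ that is a positive multiple of $c\mapsto c\circ\delta_2$. Extension by zero is denoted by $S:\cH_0\to\cH_1$. Below, $\Omega$ and $\Omega'$ stand for $G$ or one of the $H_j$.

Let $\cP(\Omega)$ be the space of functions $u$ with $\omega^{-k}u\in L^2(\Omega)$ for some $k$ that are polynomials, of uniformly bounded degree, on almost every coset of $N$. Equivalently, $n\mapsto\lambda(n)u$ is a polynomial map from $N$ into such a weighted $L^2$-space.

\begin{definition}
An operator $T:L^2(\Omega)\to L^2(\Omega')$ is {\bf local} if it commutes with $\lambda(H_0)$ and
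\[
 \|T\|_{k,\epsilon}=\max_{l\in\{0,k,-k\}}\|\omega_\epsilon^lT\omega_\epsilon^{-l}\|<\infty\qquad(k\in\NN,\ \epsilon>0).
\]
A local operator is {\bf flat} if $T$ annihilates $\cP(\Omega)$ and $T^*$ annihilates $\cP(\Omega')$. We write $T\equiv T'$ if $T-T'$ is flat.
\end{definition}

These norms are submultiplicative and invariant under adjoints. For fixed $k$, they are equivalent for different $\epsilon$. Local operators extend to the weighted spaces, and they map $\cP(\Omega)$ into $\cP(\Omega')$ because they commute with $\lambda(N)$. Hence the flat operators form a two-sided $*$-ideal among the local ones. Both classes are preserved by $T\mapsto DTD^{-1}$, and by limits that exist, for every $k$, in some norm $\|\cdot\|_{k,\epsilon}$. In particular, exponentiation preserves locality and respects $\equiv$. Right convolution by a measure on $\Omega$ with finite absolute moments of all orders is local.

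The next lemma is a familiar device for matrices with off-diagonal decay; compare \cite{Ja}.

\begin{lemma}\label{lem:weights}
If $T$ is local, then $\|T\|_{k,\epsilon}\to\|T\|$ as $\epsilon\to0$, for every $k$. In particular, if $T$ acts on $L^2(\Omega)$ and $\|T\|<1$, then $(1-T)^{-1}$ is local.
\end{lemma}

\begin{proof}
Tile $G$ by the sets $\gamma W$, with $\gamma$ in a wall, and let $T_{\gamma\gamma'}=1_{\gamma W}T1_{\gamma'W}$. A translation from $H_0$ moves $\gamma'$ into a fixed compact set. Locality therefore gives $\|T_{\gamma\gamma'}\|\le C_m\omega(\gamma^{-1}\gamma')^{-m}$ for all $m$. For $\epsilon\le1$ and $l=\pm k$, the function $\omega_\epsilon^l/\omega_\epsilon^l(\gamma)$ is $1+O(\epsilon)$ on $\gamma W$, and
\[
 |\omega_\epsilon^l(\gamma)/\omega_\epsilon^l(\gamma')-1|\le C\epsilon\,\omega(\gamma^{-1}\gamma')^k .
\]
So the blocks of $\omega_\epsilon^lT\omega_\epsilon^{-l}-T$ have norm at most $C\epsilon\,\omega(\gamma^{-1}\gamma')^{-Q-1}$, and Schur's test applies. The last assertion follows from the Neumann series.
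\end{proof}

From now on, $Y^\alpha$ denotes a word of length $|\alpha|$ in $Y_2,\dots,Y_d$. The same word in the corresponding right-invariant fields is $\widetilde Y^\alpha$.

\begin{lemma}\label{lem:flat}
Let $T$ be flat and $m\ge1$. If $u$ and all $Y^\alpha u$ are square integrable, then
\[
 \|D^jTD^{-j}u\|\le C_m2^{-jm}\sum_{m\le|\alpha|\le m+d}\|Y^\alpha u\|\qquad(j\ge0).
\]
If $T$ is defined on $L^2(G)$, then $\|TK_a\|\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $j=0$. Put $g=\sum_{m\le|\alpha|\le m+d}|Y^\alpha u|^2$. For $Z$ in the Lie algebra of $N$, let
\[
 P(\exp(sX)\exp Z)=\sum_{l<m}\frac1{l!}(Z^lu)(\exp sX).
\]
Let $x=\exp(sX)\exp Z$, and note that $|\exp sX|+|\exp Z|\le C|x|$. Taylor's formula along $\tau\mapsto\exp(sX)\exp(\tau Z)$ and the local Sobolev inequality on $N$ give, for some $k$,
\begin{align*}
 |u(x)-P(x)|^2&\le C\omega(x)^k\int_{n\in N,\ |n|\le C\omega(x)}g(\exp(sX)n)\,dn\\
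 &\le C\omega(x)^{k+Q+1}\int_N(\omega^{-Q-1}g)(\exp(sX)n)\,dn .
\end{align*}
Thus $\|\omega^{-l}(u-P)\|^2\le C\int\omega^{-Q-1}g$ for large $l$. It follows that $P\in\cP(\Omega)$ and $Tu=T(u-P)$, whence
\[
 \int_{\Omega'}\omega^{-2l}|Tu|^2\le C\int_\Omega\omega^{-Q-1}g .
\]
Apply this to $\lambda(h)u$ and integrate over $h\in H_0$. For every $r>Q$, cocompactness shows that $\int_{H_0}\omega(hx)^{-r}dh$ is bounded above and below, uniformly in $x$. This proves the inequality. The last assertion follows since $\|Y^\alpha K_a\|\le\|Y^\alpha\kappa_a\|_1\le Ca^{|\alpha|}$ for $a\le1$.
\end{proof}

Let $\theta\in\cS(\RR)$ be Meyer's scaling function \cite{Me}. It is real and even, and its integer translates are orthonormal. Its Fourier transform is nonnegative, equals $1$ on $[-2\pi/3,2\pi/3]$, and is supported in $[-4\pi/3,4\pi/3]$. Define isometries $E_j:\cH_j\to L^2(G)$ by
\[
 E_0c(n\exp sX)=\sum_{k\in\ZZ}c(n\exp kX)\,\theta(s-k),\qquad E_j=D^jE_0D^{-j}.
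\]
An operator that acts only on the variable $s$, commutes with integer shifts, and has a bounded kernel decaying rapidly off the diagonal is local. So the $E_j$ are local.

\begin{lemma}\label{lem:meyer}
\begin{enumerate}
\item[(a)] There is a real, skew-adjoint, local operator $A$ on $\cH_1$ with $E_0=E_1e^AS$.
\item[(b)] $E_0E_0^*K_a\equiv K_a$ for $a=1/2$, and hence for all $a\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a statement on the real line. We have $\hat\theta(M\xi)=m(\xi)\hat\theta(\xi)$ with the smooth function $m(\xi)=\sum_k\hat\theta(M(\xi+2\pi k))\ge0$. Thus $E_0=E_1(E_1^*E_0)$, and $E_1^*E_0$ is an isometry.

Identify $\ell^2(M^{-1}\ZZ)$ with $L^2(\RR/2\pi\ZZ;\mathbb C^M)$ by taking Fourier series on each coset of $\ZZ$. Then $S$ is multiplication by the first unit vector $e_0$, and $E_1^*E_0$ is multiplication by a smooth unit vector $v(\xi)$ with $v(-\xi)=\overline{v(\xi)}$. Its first entry is $M^{-1/2}\sum_{r=0}^{M-1}m((\xi+2\pi r)/M)\ge0$. Write this entry as $\cos\vartheta(\xi)$, with $0\le\vartheta\le\pi/2$, and put
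\[
 A(\xi)=\frac{\vartheta}{\sin\vartheta}\,(ve_0^*-e_0v^*).
\]
The scalar factor is a smooth function of $\cos\vartheta$, so $A(\xi)$ is smooth. Its exponential is the plane rotation taking $e_0$ to $v(\xi)$.

(b) Choose a real even $\sigma\in\cS(\RR)$ with $\hat\sigma=1$ on $[-1,1]$ and $\operatorname{supp}\hat\sigma\subset[-2,2]$. Let $\Sigma u(x)=\int\sigma(s)u(x\exp sX)\,ds$. Since $2<2\pi/3$, we have $E_0E_0^*\Sigma=\Sigma$. It therefore suffices to show that $(1-\Sigma)K_{1/2}$ is flat. This operator is right convolution with $f=(1-\Sigma)\kappa_{1/2}\in\cS(G)$. For a polynomial $p$ on $G$ and $\xi\in\RR$, consider
\[
 \int_Gf\,e^{i\xi t}p=\int_G\kappa_{1/2}\,(1-\Sigma)(e^{i\xi t}p).
\]
If $|\xi|<1$, then $(1-\Sigma)(e^{i\xi t}p)=0$.

If $|\xi|\ge1$, this function equals $e^{i\xi t}p'$ for a polynomial $p'$. The number $z=\xi^{2\nu/w_1}$ lies outside the support of $\chi(2^{2\nu}\cdot)$. By Hulanicki's theorem, $\kappa_{1/2}\in(L-z)^l\cS(G)$ for every $l$. On the other hand, $(L-z)(e^{i\xi t}p')$ is $e^{i\xi t}$ times a polynomial of lower homogeneous degree. So $(L-z)^l(e^{i\xi t}p')=0$ for large $l$, and integration by parts shows that the integral vanishes again.

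By Fourier uniqueness in $t$, all moments of $f$ vanish on each coset of $N$. The same then holds for $f(x^{-1})$. Hence right convolution with $f$ and its adjoint both annihilate $\cP(G)$.
\end{proof}

\section{Orthonormal Wavelet Bases}\label{sec:onb}

We can now state the main result.

\begin{theorem}\label{thm:onb}
Let $G$ be a nontrivial graded Lie group. There are a regular sampling set $\Gamma$ and $2^Q-1$ real functions $\psi^\beta\in\cZ(G)$ such that the system
\begin{equation}\label{eq:system}
 2^{jQ/2}\psi^\beta(\gamma^{-1}\cdot\delta_{2^j}x),\qquad j\in\ZZ,\quad\gamma\in\Gamma,
\end{equation}
with $\beta$ running over the generators, is an orthonormal basis of $L^2(G)$. Any lattice with $\delta_2\Gamma\subset\Gamma$ can be prescribed as the sampling set.
\end{theorem}

It will follow from a stronger statement, which concerns all walls at once and is suited to induction.

\begin{theorem}\label{thm:mra}
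For every digit set $\cD$ there are $a>0$ and real functions $\psi^\beta\in\cS(G)$, $\beta\in\cD$, such that the following hold for every wall $\Lambda$, with $\phi=\psi^e$.
\begin{enumerate}
\item[(a)] The system $\{\lambda(\gamma)\phi\}_{\gamma\in\Lambda}$ is orthonormal, and its closed span $V(\Lambda)$ contains $PW_a$.
\item[(b)] The system $\{\lambda(\gamma)\psi^\beta\}_{\gamma\in\Lambda,\,\beta\in\cD}$ is an orthonormal basis of $DV(\Lambda^+)$.
\end{enumerate}
\end{theorem}

We first describe the idea. Suppose that each layer of a wall carries the wavelets of $N$. Meyer's filter $e^A$ mixes neighboring layers, and since these are shifted against each other, it does not preserve the span of the basis. However, all the spaces $V_N(\Lambda)$ contain one fixed band of low frequencies, and mixing within that band is harmless. We therefore replace $e^A$ by a unitary operator $U$ that is the identity outside the band, as in the lazy wavelet transform of \cite{Sw}, and that agrees with $e^A$ up to a flat operator. Flatness makes the limit functions smooth. To continue the induction, $U$ must also reproduce the low frequencies of $G$ exactly. This is arranged in the next lemma.

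Fix $b>0$. Let $\cL_0$ be the closed subspace of all $c\in\cH_0$ such that $n\mapsto c(hn)$ belongs to $PW^N_b$ for every $h\in H_0$. Let $\cL_1=D\cL_0$, so that $S\cL_0\subset\cL_1$.

\begin{lemma}\label{lem:filter}
There are $a>0$, a real local operator $R:L^2(G)\to\cH_0$ with range in $\cL_0$, and a real local unitary operator $U$ on $\cH_1$, such that
\begin{enumerate}
\item[(a)] $U\equiv e^A$ and $\operatorname{ran}(U-1)\subset\cL_1$;
\item[(b)] $E_0R\equiv K_{4a}$;
\item[(c)] $USRu=DRD^{-1}u$ for all $u\in PW_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ denote right convolution over $N$ with $\kappa^N_{b/2}$, acting on $\cH_0$ or $\cH_1$. It is self-adjoint and local, with range in $\cL_0$ or $\cL_1$ respectively. By \eqref{eq:poly}, $\Pi\equiv1$. Put
\[
 T=\Pi E_0^*,\qquad U^\circ=e^{\Pi A\Pi}.
\]
Then $U^\circ$ is a real local unitary operator satisfying (a). Lemma \ref{lem:meyer} shows that
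\[
 F_1=(T^*T-1)K_{1/2}\quad\text{and}\quad F_2=(U^\circ ST-DTD^{-1})K_{1/2}
\]
are flat. Indeed, $F_1\equiv(E_0E_0^*-1)K_{1/2}$ and $F_2\equiv E_1^*(E_0E_0^*-1)K_{1/2}$. In what follows, $a\le1/16$ is small.

\emph{Step 1: construction of $R$.} The operator
\[
 F=K_{4a}(T^*T-1)K_{4a}=K_{4a}F_1K_{4a}
\]
is real, self-adjoint and flat. By Lemma \ref{lem:flat}, $\|F\|\to0$ as $a\to0$; assume $\|F\|<1/200$. We seek a solution of
\begin{equation}\label{eq:chol}
 \Theta^*(1+F)\Theta=1
\end{equation}
of the form $\Theta=1+\frac12(Z+K_{2a}Z-ZK_{2a})$, with $Z=Z^*$. Since $\Theta+\Theta^*=2+Z$, equation \eqref{eq:chol} reads
\[
 Z=-(\Theta-1)^*(\Theta-1)-\Theta^*F\Theta .
\]
Consider any of our norms in which $K_{2a}$ has norm at most $3/2$ and $F$ has norm at most $1/200$. In that norm the linear map $Z\mapsto\Theta-1$ is bounded by $2$. So the right-hand side maps the self-adjoint ball of radius $1/20$ into itself, with Lipschitz constant less than $1/2$. This applies to the operator norm and, by Lemma \ref{lem:weights}, to $\|\cdot\|_{k,\epsilon}$ for each $k$ and small $\epsilon$. The iterates starting from $Z=0$ are real and flat. They therefore converge to a real flat solution, with $\|Z\|\le2\|F\|$. Thus $\Theta\equiv1$, and $\|\Theta-1\|\to0$ as $a\to0$.

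Define $R=TK_{4a}\Theta$. Then $E_0R\equiv E_0E_0^*K_{4a}\equiv K_{4a}$, which is (b). For $u\in PW_{2a}$ we have $\Theta u=u+\frac12K_{2a}Zu\in PW_{4a}$, and therefore
\begin{equation}\label{eq:isom}
 R^*Ru=\Theta^*(F+K_{4a}^2)\Theta u=\Theta^*(F+1)\Theta u=u .
\end{equation}

\emph{Step 2: construction of $U$.} Put
\[
 J=U^\circ SRK_a,\qquad J'=DRD^{-1}K_a,\qquad J_\pm=J'\pm J .
\]
These operators have range in $\cL_1$. By \eqref{eq:isom}, $J^*J=J'^*J'=K_a^2$. Consequently $J_-^*J_+$ is skew-adjoint, and $J_+^*J_+=4K_a^2-J_-^*J_-$.

Replacing $\Theta$ by $1$ turns $J_-$ into $-F_2K_a$. Hence $J_-$ is flat, and $\|J_-\|\to0$ as $a\to0$. For small $a$, Lemma \ref{lem:weights} shows that
\[
 B=(4-J_-^*J_-)^{-1}J_+^*
\]
is local. It satisfies $BJ_+u=u$ for $u\in PW_a$. Now set
\[
 A'=J_-B-B^*J_-^*+B^*J_-^*J_+B .
\]
This operator is real, skew-adjoint and flat, and has range in $\cL_1$. We fix $a$ so small that $\|A'\|<1$. For $u\in PW_a$ we have $A'J_+u=J_-u$, that is,
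\[
 (1+A')Ju=(1-A')J'u .
\]
The Cayley transform $(1-A')^{-1}(1+A')=1+2A'(1-A')^{-1}$ is local and unitary. So $U=(1-A')^{-1}(1+A')U^\circ$ satisfies (a) and (c).
\end{proof}

We next iterate the filter. Let $\cS(H_j)$ be the space of all $c$ with $\omega^k\widetilde Y^\alpha c\in\cH_j$ for all $k$ and $\alpha$. Local operators commute with the $\widetilde Y^\alpha$, so those acting between the spaces $\cH_j$ preserve these classes.

\begin{lemma}\label{lem:cascade}
There is a real isometry $\iota:\cH_0\to L^2(G)$, commuting with $\lambda(H_0)$, such that
\[
 \iota\,\cS(H_0)\subset\cS(G),\qquad \iota=D\iota D^{-1}US,\qquad PW_a\subset\iota\cL_0 .
\]
\end{lemma}

\begin{proof}
Let $S_j=D^jUSD^{-j}:\cH_j\to\cH_{j+1}$. For $c\in\cS(H_0)$, put
\[
 c_j=S_{j-1}\cdots S_0c,\qquad v_j=E_jc_j .
\]
By Lemma \ref{lem:weights}, $\|S_j\|_{k,1}=\|US\|_{k,2^{-j}}\to1$. Since the $S_j$ commute with the $\widetilde Y^\alpha$, we obtain
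\begin{equation}\label{eq:growth}
 \|\omega^k\widetilde Y^\alpha c_j\|\le C_{k,\alpha}2^j .
\end{equation}
The point is that the growth rate does not depend on $k$ or $\alpha$. As $N$ is normal, each $Y^\alpha$ is a combination of words $\widetilde Y^{\alpha'}$ with polynomial coefficients. Thus also $\|Y^\alpha c_j\|\le C_\alpha2^j$. By Lemma \ref{lem:meyer}(a),
\[
 v_{j+1}-v_j=E_{j+1}\,D^j(U-e^A)SD^{-j}c_j ,
\]
and $(U-e^A)S$ is flat. Lemma \ref{lem:flat} now gives
\begin{equation}\label{eq:fast}
 \|v_{j+1}-v_j\|\le C_m2^{-jm}\qquad\text{for every }m .
\end{equation}

Let $P$ be a differential operator on $G$ with polynomial coefficients. It is a combination of the operators $X^l\widetilde Y^\alpha$ with polynomial coefficients. Moreover, $X^lE_j=M^{jl}D^jE^{(l)}D^{-j}$, where the local operator $E^{(l)}$ is defined like $E_0$ with $\theta^{(l)}$ in place of $\theta$. So \eqref{eq:growth} and Lemma \ref{lem:weights} yield $\|Pv_j\|\le C_P^{j+1}$. Apply this bound to $P^*P$, and combine it with \eqref{eq:fast} and the inequality $\|Pv\|^2\le\|v\|\,\|P^*Pv\|$. It follows that $\sum_j\|P(v_{j+1}-v_j)\|<\infty$. Hence $v_j$ converges in $\cS(G)$.

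By density, the isometries $E_jS_{j-1}\cdots S_0$ converge strongly to an isometry $\iota$. It is real, commutes with $\lambda(H_0)$, and satisfies $\iota=D\iota D^{-1}US$.

Finally, let $u\in PW_a$. Then $D^{-j}u\in PW_a$ for all $j\ge0$, so Lemma \ref{lem:filter}(c) gives $S_{j-1}\cdots S_0Ru=D^jRD^{-j}u$. Therefore
\[
 \iota Ru-u=\lim_{j\to\infty}D^j(E_0R-K_{4a})D^{-j}u=0
\]
by Lemmas \ref{lem:filter}(b) and \ref{lem:flat}. As $Ru\in\cL_0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mra}]
We use induction on $d$. For $d=0$ all spaces equal $\mathbb C$, and we take $\phi=1$. Let $d\ge1$. Apply the theorem to $N$ and $\cD_0=\cD\cap N$, obtaining functions $\psi^\beta_N$, with $\phi_N=\psi_N^e$, and a band $PW_b^N$. Extend these functions by zero to $H_0$ or $H_1$. With this $b$, take $a$, $U$ and $\iota$ from the two preceding lemmas. Define $f^\beta\in\cS(H_1)$ by
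\[
 f^\beta=\begin{cases}\psi_N^\beta,&\beta\in\cD_0,\\ \lambda(\beta)D\phi_N,&\beta\in\cD\setminus\cD_0,\end{cases}
\]
and put
\[
 \psi^\beta=D\iota D^{-1}Uf^\beta .
\]
These are real Schwartz functions, they do not depend on any wall, and $\phi=D\iota D^{-1}US\phi_N=\iota\phi_N$.

Statements (a) and (b) are invariant under left translation of $\Lambda$. We may thus assume $\Lambda=\bigcup_k g_k\Lambda_k$ with $t(g_k)=k$. The functions $\lambda(\gamma)\phi_N$, $\gamma\in\Lambda$, are orthonormal in $\cH_0$, and their closed span is
\[
 \cW(\Lambda)=\bigoplus_k\lambda(g_k)V_N(\Lambda_k)\supset\cL_0 .
\]
Applying $\iota$ proves (a), with $V(\Lambda)=\iota\cW(\Lambda)$.

By Lemma \ref{lem:walls}(b), the space $D\cW(\Lambda^+)\subset\cH_1$ has the orthonormal basis $\lambda(\gamma\beta)D\phi_N$, where $\gamma\in\Lambda$ and $\beta\in\cD$. The elements with $\gamma\in g_k\Lambda_k$ and $\beta\in\cD_0$ span $\lambda(g_k)DV_N(\Lambda_k^+)$. By the induction hypothesis, we may replace them with the $\lambda(\gamma)\psi_N^\beta$. Hence $\{\lambda(\gamma)f^\beta\}$ is an orthonormal basis of $D\cW(\Lambda^+)$.

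This space contains $\cL_1$, which contains the ranges of $U-1$ and of $U^*-1=(1-U)U^*$. So $U$ maps it onto itself. Both $U$ and $D\iota D^{-1}$ commute with $\lambda(H_0)$. Consequently $\{\lambda(\gamma)\psi^\beta\}$ is an orthonormal basis of $D\iota\cW(\Lambda^+)=DV(\Lambda^+)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onb}]
Choose $\cD$ and a wall $\Gamma=\Gamma^+$ by Lemma \ref{lem:walls}(c) or (d), and put $V_j=D^jV(\Gamma)$. By Theorem \ref{thm:mra}, $V_j\subset V_{j+1}$, and the functions $D^j\lambda(\gamma)\psi^\beta$ with $\beta\ne e$ form an orthonormal basis of $V_{j+1}\ominus V_j$.

The union of the $V_j$ is dense, because $V_j\supset PW_{2^ja}$. For $u\in L^1\cap L^2$, the projection of $u$ onto $V_j$ has squared norm at most
\[
 2^{jQ}\|u\|_1^2\,\sup_x\sum_{\gamma\in\Gamma}|\phi(\gamma^{-1}x)|^2,
\]
which tends to $0$ as $j\to-\infty$. So $\bigcap_jV_j=\{0\}$, and \eqref{eq:system} is an orthonormal basis.

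For $\beta\ne e$ we have $\psi^\beta\perp PW_a$, and hence $\psi^\beta*\kappa_{a/2}=0$. By \eqref{eq:poly}, all moments of $\psi^\beta$ vanish.
\end{proof}

For lattices, the number of generators cannot be reduced. The Euclidean version of this fact is classical; see \cite{Au}.

\begin{proposition}\label{prop:sharp}
Let $\Gamma$ be a lattice with $\delta_2\Gamma\subset\Gamma$. If $r$ Schwartz functions generate an orthonormal basis of the form \eqref{eq:system}, then $2^Q-1$ divides $r$.
\end{proposition}

\begin{proof}
The projection $P_j$ onto the span of the wavelets of scale $j$ has kernel $2^{jQ}p(\delta_{2^j}x,\delta_{2^j}y)$, where $p$ is continuous and $|p(x,y)|\le C_m\omega(y^{-1}x)^{-m}$ for all $m$. Consider
\[
 P=\sum_{j<0}P_j=1-\sum_{j\ge0}P_j .
\]
The first series shows that $P$ has a bounded continuous kernel. The second shows that this kernel decays rapidly off the diagonal and that $P$ commutes with $\lambda(\Gamma)$. With $W$ a tile, $P$ is therefore a projection in $C_r^*(\Gamma)\otimes\mathcal K(L^2(W))$. Its canonical trace is $\int_WP(x,x)\,dx$, which is $|W|$ times the mean value of $P(x,x)$ over $G$. The diagonal of $P_j$ has mean value $2^{jQ}r/|W|$, so the trace equals $r/(2^Q-1)$.

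For a torsion-free amenable group, the canonical trace of every such projection is an integer. This follows from the Higson--Kasparov theorem \cite{HK} and the $L^2$-index theorem; see \cite[Section 6.3]{Va}. The group $\Gamma$ is torsion-free and nilpotent, so the claim follows.
\end{proof}

\section{Universal Wavelet Bases for Besov Spaces}\label{sec:besov}

Choose a real $\hat\eta\in C_c^\infty(0,\infty)$ with $\sum_j\hat\eta(2^{-2\nu j}z)^2=1$ for $z>0$. Let $\eta\in\cZ(G)$ be the kernel of $\hat\eta(L)$. By \eqref{eq:decay} and the spectral theorem, $g=\sum_jg*\eta_j*\eta_j$ holds in $\cS(G)$ for every $g\in\cZ(G)$.

For $0<p,q\le\infty$, let $\cX$ be one of the following spaces of sequences $(f^j)_{j\in\ZZ}$ of functions on $G$. In the Besov case, $\cX=\ell^q(L^p)$. In the Triebel--Lizorkin case, $\cX=L^p(\ell^q)$, except that for $p=\infty$ and $q<\infty$ we use the quasi-norm
\begin{equation}\label{eq:carleson}
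 \sup_{x\in G,\ l\in\ZZ}\Bigl(2^{lQ}\int_{|x^{-1}y|<2^{-l}}\sum_{j\ge l}|f^j(y)|^q\,dy\Bigr)^{1/q}.
\end{equation}
The spaces $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ consist of all $u\in\cZ'(G)$ for which $\|(2^{js}u*\eta_j)_j\|_\cX$ is finite. They do not depend on the choice of the Littlewood--Paley function \cite{HRRV}. For stratified $G$ and $p,q\ge1$, the Besov spaces are those of \cite{FM}, by \cite[Theorem 3.11]{FM}.

Fix $\Gamma$ and the $\psi^\beta$ as in Theorem \ref{thm:onb}. Let $W$ be a tile, and put $W_{j,\gamma}=\delta_{2^{-j}}(\gamma W)$. For a family $c=(c^\beta_{j,\gamma})$ of complex numbers, let
\[
 c^{[j]}=\sum_{\gamma,\beta}|c^\beta_{j,\gamma}|\,1_{W_{j,\gamma}} .
\]
The coefficient spaces $\dot b^s_{p,q}$ and $\dot f^s_{p,q}$ are defined by the quasi-norm $\|(2^{js}c^{[j]})_j\|_\cX$. In particular, with the usual changes for infinite exponents,
\[
 \|c\|_{\dot b^s_{p,q}}\asymp\Bigl(\sum_j\Bigl(\sum_{\gamma,\beta}\bigl(2^{j(s-Q/p)}|c^\beta_{j,\gamma}|\bigr)^p\Bigr)^{q/p}\Bigr)^{1/q}.
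\]

\begin{theorem}\label{thm:besov}
Every $u\in\cZ'(G)$ has the expansion
\begin{equation}\label{eq:expansion}
 u=\sum_{j,\gamma,\beta}2^{-jQ}\langle u,\psi^\beta_{j,\gamma}\rangle\,\psi^\beta_{j,\gamma},
\end{equation}
with unconditional weak$^*$ convergence. For all $0<p,q\le\infty$ and $s\in\RR$, the map $u\mapsto(\langle u,\psi^\beta_{j,\gamma}\rangle)$ is an isomorphism of $\dot B^s_{p,q}$ onto $\dot b^s_{p,q}$, and of $\dot F^s_{p,q}$ onto $\dot f^s_{p,q}$. If $p,q<\infty$, the wavelets form an unconditional basis of both spaces.
\end{theorem}

Once the basis is available, the proof follows the method of Frazier and Jawerth \cite{FJ}. Fix $0<r<\min(1,p,q)$ and $k>Q/r$, and put
\[
 \Phi=\omega^{-kr},\qquad \cM_jf=(|f|^r*\Phi_j)^{1/r}.
\]
The second part of the next lemma is a form of Peetre's inequality; the finiteness argument in its proof is the one in \cite{Ry}.

\begin{lemma}\label{lem:max}
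\begin{enumerate}
\item[(a)] The map $(f^j)\mapsto(\cM_jf^j)$ is bounded on $\cX$. So is $(f^j)\mapsto(\sum_l2^{-m|j-l|}|f^l|)_j$ for large $m$.
\item[(b)] For $u\in\cZ'(G)$ and $g=u*\eta_l$,
\[
 |g(y)|\le C\,\omega_{2^l}(x^{-1}y)^k\,\cM_lg(x)\qquad(x,y\in G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\ell^q(L^p)$, the first assertion is Young's inequality. For $L^p(\ell^q)$ with $p<\infty$, it follows from the Fefferman--Stein inequality \cite{GLY} with exponents $p/r$ and $q/r$. For \eqref{eq:carleson}, Jensen's inequality gives $(\cM_jf)^q\le C|f|^q*\Phi_j$, and for $j\ge l$,
\[
 \int_{|x^{-1}y|<2^{-l}}\Phi_j(z^{-1}y)\,dy\le C\omega_{2^l}(x^{-1}z)^{-kr}.
\]
It remains to sum over a cover of $G$ by balls of radius $2^{-l}$ with bounded overlap. The second assertion holds because $\|\cdot\|_\cX^r$ is subadditive and the shifts $j\mapsto j\pm1$ are bounded on $\cX$.

(b) By dilation we may take $l=0$. For $m\ge k$, let
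\[
 g_m^\sharp(x)=\sup_y|g(y)|\,\omega(x^{-1}y)^{-m}.
\]
Since $g=g*\kappa_b$ for large $b$,
\[
 g_m^\sharp(x)\le C_m\int|g(z)|\,\omega(x^{-1}z)^{-m}dz\le C_m\,g_m^\sharp(x)^{1-r}\cM_0g(x)^r .
\]
Thus $g_m^\sharp\le C_m'\cM_0g$ wherever $g_m^\sharp$ is finite. As $g$ has polynomial growth, this applies for some $m$ depending on $u$, and gives $|g|\le C_m'\cM_0g$. Since $\cM_0g(y)\le\omega(x^{-1}y)^k\cM_0g(x)$, it follows that $g_k^\sharp(x)$ is finite whenever $\cM_0g(x)$ is. The case $m=k$ now gives the claim, with a constant independent of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
For $g\in\cZ(G)$, estimate \eqref{eq:decay} gives
\begin{equation}\label{eq:coeff}
 |\langle g,\psi^\beta_{j,\gamma}\rangle|\le C_m2^{-m|j|}\omega(\gamma)^{-m}\qquad\text{for all }m .
\end{equation}
Each Schwartz seminorm of $\psi^\beta_{j,\gamma}$ is bounded by a constant times a power of $2^{|j|}\omega(\gamma)$. Hence the orthonormal expansion of $g$ converges absolutely in $\cS(G)$, and \eqref{eq:expansion} follows by duality.

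From \eqref{eq:decay} we also obtain, for all $m$, all $x\in W_{j,\gamma}$, and both choices $i\in\{j,l\}$,
\begin{equation}\label{eq:almost}
 |\psi^\beta_{j,\gamma}*\eta_l(y)|\le C_m2^{-m|j-l|}\,2^{iQ}\omega_{2^i}(x^{-1}y)^{-m}.
\end{equation}
Let $c^\beta_{j,\gamma}=\langle u,\psi^\beta_{j,\gamma}\rangle=\sum_l\langle u*\eta_l,\psi^\beta_{j,\gamma}*\eta_l\rangle$. Lemma \ref{lem:max}(b) and \eqref{eq:almost} with $i=l$ give
\[
 c^{[j]}\le C_m\sum_l2^{-m|j-l|}\cM_l(u*\eta_l).
\]
For large $m$, Lemma \ref{lem:max}(a) shows that the coefficient map is bounded.

Conversely, let $c$ belong to the coefficient space. Then $|c^\beta_{j,\gamma}|\le C2^{C|j|}$. By \eqref{eq:coeff}, the series $u=\sum2^{-jQ}c^\beta_{j,\gamma}\psi^\beta_{j,\gamma}$ converges in $\cZ'(G)$, and orthonormality gives $\langle u,\psi^\beta_{j,\gamma}\rangle=c^\beta_{j,\gamma}$. Using \eqref{eq:almost} with $i=j$ and the inclusion $\ell^r\subset\ell^1$, we find
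\begin{align*}
 |u*\eta_l(y)|&\le C_m\sum_j2^{-m|j-l|}\Bigl(\sum_{\gamma,\beta}|c^\beta_{j,\gamma}|^r\omega(\gamma^{-1}\delta_{2^j}y)^{-kr}\Bigr)^{1/r}\\
 &\le C_m'\sum_j2^{-m|j-l|}\cM_jc^{[j]}(y).
\end{align*}
By Lemma \ref{lem:max}(a), synthesis is bounded as well. By \eqref{eq:expansion}, the two maps are inverse to each other. For $p,q<\infty$, the unit vectors are an unconditional basis of the coefficient space, which gives the last assertion.
\end{proof}

\begin{remark}
The set $\Gamma$ and the wavelets are chosen before $p$, $q$ and $s$. In particular, $\dot B^s_{p,q}(G)$ is isomorphic to $\ell^q(\ell^p)$ for every nontrivial graded group. If $u\in\cZ'(G)$ has coefficients in $\dot b^s_{p,q}$, then $u\in\dot B^s_{p,q}$; no a priori membership is needed.
\end{remark}

\begin{remark}
The frames in \cite{FM} use one band-limited generator and any sufficiently dense regular sampling set. Our basis uses a self-similar wall, and its generators have $L$-spectrum bounded away from $0$, but we do not claim that it is bounded above. The construction uses the integrality of the weights $w_i$. It does not cover the homogeneous groups with incommensurable weights that are allowed in the frame results of \cite{HRRV}.
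\end{remark}

\end{document}
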